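\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An elementary proof of pointwise gradient bounds\\
for entire solutions of quasilinear elliptic equations\\
with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the gradient bound of Cavaterra, Dipierro, Farina, Gao and Valdinoci for entire solutions of singular or degenerate elliptic equations with a general source. After a small exponential of the solution is added to the $P$-function, the bound follows from the second derivative test.

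No regularity theory, limit of translated solutions or Strong Maximum Principle is used. As a result, the growth conditions on the operator and the H\"older condition on the source can be removed from the theorem.
\end{abstract}

\section{Introduction}

This paper concerns bounded solutions of quasilinear elliptic equations in~$\R^n$, and the principle that their kinetic energy is at most their potential energy at every point. Our purpose is to prove a general form of this principle by differential calculus alone.

The model result is Modica's inequality $|\nabla u|^2\le 2F(u)$ for bounded entire solutions of $\Delta u=F'(u)$ with $F\ge0$, see~\cite{M}. It was extended to singular and degenerate operators in~\cite{CGS}, and to sources depending on the position and on the gradient in~\cite{FV}. Cavaterra, Dipierro, Farina, Gao and Valdinoci~\cite{CDFGV} then allowed the source to contain an arbitrary, possibly nonlocal, operator applied to the solution, provided that a certain remainder is nonnegative.

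In~\cite{CGS,FV,CDFGV} one shows that the difference~$P$ of the two energies satisfies an elliptic inequality. Since the supremum of~$P$ need not be attained, one translates the solution, passes to a limit by means of elliptic estimates, and applies the Strong Maximum Principle to the limit. The same scheme is used for fully nonlinear equations in~\cite{G}. A different method, based on two-point functions, was developed in~\cite{AX}. It avoids differentiating the equation, but the results there do not cover the sources of~\cite{CDFGV}.
\medskip

We now fix the setting. The equation is
\begin{equation}\label{EQ}
\dive\big(\Phi'(|\nabla u|^2)\nabla u\big)=f(u)+g(\nabla u,Su)\qquad\mbox{in }\R^n,
\end{equation}
where $\Phi\in C^3((0,+\infty))\cap C([0,+\infty))$ with $\Phi(0)=0$, $f\in C^1(\R)$, and $g=g(\zeta,\eta)$ belongs to $C^1(\R^n\times\R^{N-n})$, with $N\ge n\ge1$. Of the operator~$S$ we only ask that $Su=(S^{[1]}u,\dots,S^{[N-n]}u)$ be a $C^1$ function of~$x$. The variable~$\eta$ is absent if~$N=n$.

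For $r>0$ and $\sigma\in\R^n\setminus\{0\}$, let
\begin{gather*}
\Gamma(r):=2r\Phi'(r)-\Phi(r),\qquad
\Lambda(r):=\Gamma'(r)=2r\Phi''(r)+\Phi'(r),\\
A(\sigma):=\Phi'(|\sigma|^2)\,I+2\Phi''(|\sigma|^2)\,\sigma\otimes\sigma,
\end{gather*}
and let $\Gamma(0):=0$. The matrix $A(\sigma)$ has eigenvalue $\Lambda(|\sigma|^2)$ in the direction of~$\sigma$, and eigenvalue $\Phi'(|\sigma|^2)$ on~$\sigma^\perp$. The remainder of~\cite{CDFGV} is the function defined on $\{\nabla u\ne0\}$ by
\begin{equation}\label{REM}
\mathscr{R}:=2|\nabla u|^2\left(
-\frac{f(u)\,g}{\Phi'(|\nabla u|^2)}
+\frac{f(u)\,\nabla_\zeta g\cdot\nabla u}{\Lambda(|\nabla u|^2)}
+\sum_{j=1}^{N-n}g_{\eta_j}\,\nabla(S^{[j]}u)\cdot\nabla u\right),
\end{equation}
where $g$ and its derivatives are evaluated at $(\nabla u,Su)$. We prove the following result.

\begin{thm}\label{MAIN}
Let $u\in C^3(\R^n)\cap W^{1,\infty}(\R^n)$ solve~\eqref{EQ}, let $M:=\sup_{\R^n}|\nabla u|$, and let $F$ be the primitive of~$f$ for which $\inf_{\R^n}F(u)=0$. Suppose that
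\begin{gather}
\Phi'(r)>0\quad\mbox{and}\quad\Lambda(r)>0\qquad\mbox{for all }r\in(0,M^2],\label{ELL}\\
g(\nabla u,Su)\quad\mbox{and}\quad\nabla_\zeta g(\nabla u,Su)\quad\mbox{are bounded in }\R^n,\label{BDD}\\
\mathscr{R}\ge0\qquad\mbox{in }\{\nabla u\ne0\}.\label{SIGN}
\end{gather}
Then
\begin{equation}\label{GRAD}
2\Phi'(|\nabla u|^2)|\nabla u|^2-\Phi(|\nabla u|^2)\le 2F(u)\qquad\mbox{in }\R^n,
\end{equation}
where the left-hand side is understood to be zero at critical points of~$u$.
\end{thm}

Theorem~\ref{MAIN} contains the main theorem of~\cite{CDFGV}, namely Theorem~1.2 there. That result has the same conclusion and the same sign condition~\eqref{SIGN}, for solutions in $C^\ell\cap W^{1,\infty}$ with $\ell\ge3$. It assumes that $g$ is bounded and that $\nabla_\zeta g$ is bounded on $\{|\zeta|\le M\}\times\R^{N-n}$, which gives~\eqref{BDD}. It also assumes one of two sets of two-sided growth conditions, called Assumptions~A and~B. Their lower bounds imply that, for $0<|\sigma|\le M$ and $\xi\in\R^n$,
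$$
\Phi'(|\sigma|^2)\ge\omega(|\sigma|)\qquad\mbox{and}\qquad
A(\sigma)\xi\cdot\xi\ge\omega(|\sigma|)\,|\xi|^2,
$$
where $\omega(t)=C_1(a+t)^{p-2}$ in the first case and $\omega(t)=C_1(1+t)^{-1}$ in the second, with $C_1>0$, $a\ge0$ and $p>1$. Taking $\xi=\sigma$ gives~\eqref{ELL}. The further hypotheses of~\cite{CDFGV}, that $Su$ be bounded and uniformly H\"older continuous and that $\Phi\in C^{3,\alpha}_{\rm loc}$, are not needed here.
\medskip

The idea of the proof is as follows. Where $P$ exceeds a positive constant, $|\nabla u|$ is bounded away from zero. On this set $u$ can play the role of the coordinate~$x_1$ in the textbook proof of the Weak Maximum Principle, in which a subsolution is made strict by adding $\varepsilon e^{\lambda x_1}$ (see~\cite[Theorem~3.1]{GT}). Unlike $e^{\lambda x_1}$, the function $e^{\lambda u}$ lies between two positive constants on all of~$\R^n$. Hence $P+\varepsilon e^{\lambda u}$ is bounded and is a \emph{uniformly} strict subsolution on the set in question. Subtracting a small multiple of $|x|^2$ produces a maximum point, and a contradiction.

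These devices have precedents. For the Laplacian, localizing~$P$ with an auxiliary function of~$x$ goes back to~\cite{M}, and our quadratic penalty is the Euclidean case of Omori's argument~\cite{O}. Correcting~$P$ by a function of~$u$ is a known way to bound the discrepancy in phase transition problems, see~\cite{C,HT}. The closest instance that we know is~\cite[Proposition~3.1]{CDL}, where such a correction is combined with a cut-off, the Strong Maximum Principle and an iteration to obtain a local estimate for $\Delta_pu=F'(u)$ with a double-well potential. What we add is that one exponential suffices for the whole class~\eqref{EQ}, and that it absorbs every error of size $O(|\nabla P|)$. These errors therefore need not be computed, which also removes most of the algebra in~\cite{CDFGV}.
\medskip

Section~\ref{SP} derives the differential inequality for~$P$, and Section~\ref{SM} completes the proof of Theorem~\ref{MAIN}. Neither section relies on any of the results cited above.

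\section{Computations for the $P$-function}\label{SP}

From now on $u$ is as in Theorem~\ref{MAIN}. We assume that $M>0$, since~\eqref{GRAD} is obvious for constant~$u$. We write
$$
v:=|\nabla u|^2,\qquad H:=D^2u,\qquad G(x):=g(\nabla u(x),Su(x)),\qquad
P:=\Gamma(v)-2F(u),
$$
so that~\eqref{GRAD} reads $P\le0$. We omit the argument~$u$ of~$f$, the argument~$v$ of $\Phi'$, $\Phi''$ and~$\Lambda$, and the argument~$\nabla u$ of~$A$.

In the open set $\{v>0\}$ the function $P$ is of class~$C^2$, the matrix $A$ is positive definite by~\eqref{ELL}, and $A\nabla u=\Lambda\nabla u$. There we consider the operator
$$
L\varphi:=\frac{\tr(A\,D^2\varphi)}{\Lambda},
$$
in terms of which equation~\eqref{EQ} becomes
\begin{equation}\label{NONDIV}
\Lambda\,Lu=\Phi'\Delta u+2\Phi''\,H\nabla u\cdot\nabla u=f+G.
\end{equation}
The next lemma is a rough form of~\cite[Lemma~3.1]{CDFGV}, which in turn descends from the computations in~\cite{CGS,FV}.

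\begin{lem}\label{LEM}
For every $\kappa\in(0,M^2]$ there is $C>0$ such that
$$
LP\ge-C|\nabla P|\qquad\mbox{at all points where $v\ge\kappa$ and $|\nabla P|\le1$.}
$$
\end{lem}

\begin{proof}
We begin with two identities in $\{v>0\}$. Since $\nabla P=2\Lambda H\nabla u-2f\nabla u$,
\begin{equation}\label{HESS}
H\nabla u=\frac{f}{\Lambda}\nabla u+\frac{\nabla P}{2\Lambda}.
\end{equation}
Differentiating~\eqref{EQ} in~$x_k$ gives $\dive(A\nabla u_k)=f'u_k+G_k$. We multiply by~$u_k$ and sum over~$k$, obtaining
$$
\dive(AH\nabla u)=\tr(HAH)+f'v+\nabla G\cdot\nabla u.
$$
By~\eqref{HESS} we have $AH\nabla u=f\nabla u+A\nabla P/(2\Lambda)$. As $\dive(f\nabla u)=f'v+f\Delta u$, the terms containing~$f'$ cancel, and
\begin{equation}\label{ID}
\frac12\dive\left(\frac{A\nabla P}{\Lambda}\right)=\tr(HAH)-f\Delta u+\nabla G\cdot\nabla u.
\end{equation}

Now we restrict to the points where $v\ge\kappa$ and $|\nabla P|\le1$. All bounds below, including those implicit in the notation~$O(\cdot)$, are uniform over these points. Continuous functions of $v\in[\kappa,M^2]$ are bounded, and so are $f$, $G$ and~$\nabla_\zeta g$.

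Let $\nu:=\nabla u/|\nabla u|$. By~\eqref{HESS}, $H\nu=(f/\Lambda)\nu+O(|\nabla P|)$. Since $HAH$ is positive semidefinite and $A\nu=\Lambda\nu$,
\begin{equation}\label{T1}
\tr(HAH)\ge AH\nu\cdot H\nu=\frac{f^2}{\Lambda}+O(|\nabla P|).
\end{equation}
Inserting~\eqref{HESS} in~\eqref{NONDIV} and using $2v\Phi''=\Lambda-\Phi'$, we find
\begin{equation}\label{T2}
\Delta u=\frac{f}{\Lambda}+\frac{G}{\Phi'}+O(|\nabla P|).
\end{equation}
The chain rule, \eqref{HESS} and~\eqref{REM} give
\begin{equation}\label{T3}
\begin{split}
\nabla G\cdot\nabla u
&=\nabla_\zeta g\cdot H\nabla u+\sum_{j=1}^{N-n}g_{\eta_j}\,\nabla(S^{[j]}u)\cdot\nabla u\\
&=\frac{\mathscr{R}}{2v}+\frac{fG}{\Phi'}+O(|\nabla P|).
\end{split}
\end{equation}
When \eqref{T1}--\eqref{T3} are substituted in~\eqref{ID}, the terms $f^2/\Lambda$ and $fG/\Phi'$ cancel, leaving
\begin{equation}\label{DIV}
\dive\left(\frac{A\nabla P}{\Lambda}\right)\ge\frac{\mathscr{R}}{v}+O(|\nabla P|).
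\end{equation}

Finally, write $A/\Lambda=\alpha(v)I+\beta(v)\nabla u\otimes\nabla u$, where $\alpha:=\Phi'/\Lambda$ and $\beta:=2\Phi''/\Lambda$ are of class~$C^1$ on $[\kappa,M^2]$. The left-hand side of~\eqref{DIV} equals $LP+b\cdot\nabla P$, with
$$
b=(2\alpha'+\beta)\,H\nabla u+\big(2\beta'\,H\nabla u\cdot\nabla u+\beta\,\Delta u\big)\nabla u.
$$
Second derivatives of~$u$ enter~$b$ only through $H\nabla u$ and~$\Delta u$, which are bounded by~\eqref{HESS} and~\eqref{T2}. Thus $b$ is bounded, and the lemma follows from~\eqref{DIV} and~\eqref{SIGN}.
\end{proof}

\section{Proof of Theorem~\ref{MAIN}}\label{SM}

In this section we apply the second derivative test to a perturbation of~$P$.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
On $(0,M]$ the function $t\mapsto t\Phi'(t^2)$ is positive and has derivative $\Lambda(t^2)>0$, so it is bounded. Hence $\Gamma(r)\to0$ as $r\to0^+$, and $P$ is continuous and bounded in~$\R^n$.

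Suppose that $P$ is positive at some point, which we take as the origin, and write $P(0)=2\theta>0$. Choose $\kappa\in(0,M^2]$ such that $\Gamma\le\theta$ on $[0,\kappa]$. Since $F(u)\ge0$,
$$
v>\kappa\qquad\mbox{in the open set }\ \Omega:=\{P>\theta\}.
$$
Let $C$ be the constant given by Lemma~\ref{LEM}. After enlarging it, we also have
$$
|Lu|=\frac{|f+G|}{\Lambda}\le C\qquad\mbox{and}\qquad
L|x|^2=\frac{2\tr A}{\Lambda}\le C\qquad\mbox{in }\Omega.
$$

Fix $\lambda>0$ with $\lambda\kappa\ge C+CM+1$. Since $u$ and $\nabla u$ are bounded, we can then fix $\varepsilon>0$ so small that $E:=\varepsilon e^{\lambda u}$ satisfies $E\le\theta$ and $|\nabla E|\le1/2$ in~$\R^n$. Moreover, $c:=\lambda\inf_{\R^n}E$ is positive. Using $A\nabla u\cdot\nabla u=\Lambda v$, we get
\begin{equation}\label{STRICT}
LE-C|\nabla E|=\lambda E\,\big(\lambda v+Lu-C|\nabla u|\big)\ge c\qquad\mbox{in }\Omega.
\end{equation}

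For each $\delta>0$, the continuous function
$$
Z:=P+E-\delta|x|^2
$$
tends to $-\infty$ at infinity, and so attains its maximum at some point~$x_\delta$. From $Z(x_\delta)\ge Z(0)>2\theta$ and $E\le\theta$ we deduce that
$$
P(x_\delta)>\theta+\delta|x_\delta|^2.
$$
Therefore $x_\delta\in\Omega$ and $\delta|x_\delta|\le\sqrt{\delta P_0}$, where $P_0:=\sup_{\R^n}P$. As $\nabla Z(x_\delta)=0$,
$$
|\nabla P(x_\delta)|\le|\nabla E(x_\delta)|+2\sqrt{\delta P_0}.
$$
For small~$\delta$ the right-hand side is at most~$1$, so Lemma~\ref{LEM} applies at~$x_\delta$. Since $D^2Z(x_\delta)\le0$, the lemma and~\eqref{STRICT} give, at that point,
$$
0\ge LZ\ge-C|\nabla P|+LE-C\delta\ge c-2C\sqrt{\delta P_0}-C\delta.
$$
The constants $c$ and $C$ do not depend on~$\delta$, so this is impossible for small~$\delta$. Hence $P\le0$ in~$\R^n$, which is~\eqref{GRAD}.
\end{proof}

\begin{rem}
All derivatives of order higher than one were taken in $\{\nabla u\ne0\}$. Theorem~\ref{MAIN} therefore holds, with the same proof, for $u\in C^1(\R^n)\cap W^{1,\infty}(\R^n)$, if the $C^3$ regularity of~$u$, the $C^1$ regularity of~$Su$, equation~\eqref{EQ} and condition~\eqref{BDD} are only required in that set.

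For example, let $\Phi(r)=r+2\sqrt r$ and $g=0$. Then $\Phi'(r)=1+r^{-1/2}$, $\Lambda(r)=1$ and $\Gamma(r)=r$, so such solutions of
$$
\Delta u+\dive\frac{\nabla u}{|\nabla u|}=f(u)\qquad\mbox{in }\{\nabla u\ne0\}
$$
satisfy $|\nabla u|^2\le2F(u)$. This operator is excluded by Assumptions~A and~B of~\cite{CDFGV}, each of which forces $\Phi'/\Lambda$ to be bounded near~$r=0$.
\end{rem}

\end{document}
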